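\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\R^{n+1}_+}
\newcommand{\e}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D^{1,2}_0}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Concentration on minimal submanifolds]{The H\'enon equation and concentration on minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61; 35B25; 35B40; 53C42}
\keywords{H\'enon equation; Concentration phenomena; Minimal submanifolds; Nondegeneracy}

\begin{abstract}
We prove that the H\'enon equation $-\Delta u=|\mathbf x|^\alpha u^{p-1}$ in the unit ball of $\R^N$, $N\ge3$, has positive solutions that concentrate and blow up, as $\alpha\to\infty$, along any compact embedded minimal submanifold of the boundary sphere whose Jacobi fields come from rotations. Its dimension $k$ can be any number from $1$ to $N-2$, and no symmetry is needed. The result holds for all $p$ subcritical in dimension $N-k$, apart from a discrete set, and for all $\alpha$ outside a set of finite measure. It gives concentration on a circle in $\R^3$, on great spheres of all these dimensions, and on surfaces of every genus in $\R^4$. Minimality and subcriticality are necessary for this kind of concentration. A main step is the existence of nondegenerate solutions of the limit problem in a half-space.
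\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^N$, $N\ge3$. We study the H\'enon problem \cite{He}
\begin{equation}\label{henon}
-\Delta u=|\mathbf x|^\alpha u^{p-1},\quad u>0\quad\text{in }B,\qquad u=0\quad\text{on }\partial B,
\end{equation}
where $p>2$ is fixed and $\alpha$ is large.

Ni \cite{Ni} found radial solutions for $p<2(N+\alpha)/(N-2)$. For $p<2N/(N-2)$ and large $\alpha$, least energy solutions are not radial \cite{SSW} and concentrate at one boundary point \cite{BW,CPY}. Nonradial solutions for critical or supercritical $p$ were obtained in \cite{BS,WY,LP}. Moreira dos Santos and Pacella \cite{MP} discovered concentration on a set of positive dimension as $\alpha\to\infty$: if $N=2l$ and $p<2(l+1)/(l-1)$, the least energy $O(l)\times O(l)$-invariant solutions concentrate on $S^{l-1}\times\{0\}$. Their proof rests on a change of variables that is special to this symmetry. As they point out, it leaves out the case $N=3$ of the astrophysical model.

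This raises the question of which submanifolds of $\partial B$ can carry such a concentration. Our purpose is to show that, under a natural nondegeneracy condition, they are exactly the minimal ones.

We need some notation. For $n\ge1$ write $z=(x,t)\in\HH=\R^n\times(0,\infty)$ and
\[
\jp z=(1+|z|^2)^{1/2},\qquad \omega(z)=t\jp z^{-n-1},\qquad p_n=\frac{2(n+1)}{n-1}\quad(p_1=\infty).
\]
The limit problem is
\begin{equation}\label{limit}
-\Delta w=e^{-t}w^{p-1},\quad w>0\quad\text{in }\HH,\qquad w=0\quad\text{on }\partial\HH .
\end{equation}
We call \emph{profile} a solution $w=w(|x|,t)$ of \eqref{limit} with $w\le C\omega$. It is \emph{nondegenerate} if the solutions in $\cD(\HH)$ of $-\Delta\phi=(p-1)e^{-t}w^{p-2}\phi$ are the linear combinations of $\partial_{x_1}w,\dots,\partial_{x_n}w$. Problem \eqref{limit} does not reduce to an ordinary differential equation, and we have found no nondegeneracy result for it in the literature. Our first theorem provides one.

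\begin{theorem}\label{thA}
For every $n\ge1$ there is a set $E_n\subset(2,p_n)$, with only finitely many points in $(2,\bar p]$ for each $\bar p<p_n$, such that \eqref{limit} has a nondegenerate profile for every $p\in(2,p_n)\setminus E_n$.
\end{theorem}

Let $M\subset S^{N-1}$ be a compact embedded minimal submanifold without boundary. Its Jacobi fields are the normal fields in the kernel of the second variation of volume. The normal part of a Killing field of the sphere is always a Jacobi field. We assume:
\begin{itemize}
\item[(H)] there is a closed subgroup $\mathcal G\subset O(N)$, \emph{possibly trivial}, that preserves $M$ and such that every $\mathcal G$-invariant Jacobi field of $M$ is the normal part of a Killing field.
\end{itemize}
The following is our main result.

\begin{theorem}\label{thB}
Let $1\le k\le N-2$, $n=N-1-k$ and $p\in(2,p_n)\setminus E_n$, and let $w$ be a nondegenerate profile. Let $M$ be a $k$-dimensional minimal submanifold that satisfies {\rm(H)}. Then there is a set $\mathcal A\subset(0,\infty)$, with $|(\alpha,\infty)\setminus\mathcal A|=O(\alpha^{-j})$ for every $j$, such that \eqref{henon} has a $\mathcal G$-invariant classical solution $u_\alpha$ for each $\alpha\in\mathcal A$, and
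\begin{gather}
\sup_{r\le1,\ \theta\in S^{N-1}}\Big|\alpha^{-\frac2{p-2}}u_\alpha(r\theta)-w\big(\alpha\dist(\theta,M),\alpha(1-r)\big)\Big|\to0\quad\text{as }\alpha\to\infty,\label{conc1}\\
u_\alpha(\mathbf x)\le C\alpha^{\frac2{p-2}}\big(1+\alpha\dist(\mathbf x,M)\big)^{-n}.\label{conc2}
\end{gather}
In particular $\max u_\alpha\approx\alpha^{2/(p-2)}$ and, in the sense of measures,
\[
\alpha^{N-k-\frac{2p}{p-2}}|\mathbf x|^\alpha u_\alpha^p\,d\mathbf x\rightharpoonup\Big(\int_{\HH}e^{-t}w^p\,dz\Big)\mathcal H^k|_M .
\]
\end{theorem}

Conversely we have the following.

\begin{theorem}\label{thC}
Let $M\subset S^{N-1}$ be any compact embedded $k$-dimensional submanifold without boundary, $n=N-1-k\ge1$ and $p>2$. If solutions of \eqref{henon} satisfy \eqref{conc1} and \eqref{conc2} for some profile $w$ along a sequence $\alpha\to\infty$, then $M$ is minimal and $p<p_n$.
\end{theorem}

Here are some cases in which (H) holds.
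\begin{enumerate}
\item Every great sphere $S^k$, with $\mathcal G$ trivial. Its Jacobi operator is $-\Delta-k$ in each parallel normal direction, so its Jacobi fields are linear. For $N=3$ we obtain concentration on the equator for all $p\in(2,\infty)\setminus E_1$.
\item Every homogeneous minimal hypersurface, for example the Clifford torus in $S^3$, with $\mathcal G$ transitive on $M$. Invariant normal fields are parallel, and the Jacobi operator multiplies them by $-k-|\mathrm{II}|^2\ne0$.
\item The Lawson surfaces $\xi_{g,1}\subset S^3$, $g\ge2$, with $\mathcal G$ trivial. Kapouleas and Wiygul \cite{KW} proved that all their Jacobi fields come from rotations. These surfaces have finite symmetry groups, so no reduction of dimension can reach them.
\end{enumerate}
Thus for $N=4$ and $p\in(2,\infty)\setminus E_1$ there is concentration on surfaces of every genus.

We do not know whether $E_n$ is empty, or whether the excluded values of $\alpha$ can be recovered. Unlike \cite{MP}, we make no claim that our solutions have least energy in some class.

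We now describe the proofs. As $p\to2$, profiles spread out in $x$ and converge to solutions of the nonlocal equation $(-\Delta)^{1/2}Q=Q\log Q$ in $\R^n$. From this we deduce that the profile is unique and nondegenerate for $p$ near $2$. A priori bounds and the analytic continuation theory of Dancer \cite{Da1} and Buffoni and Toland \cite{BT} then give Theorem \ref{thA}.

In Theorem \ref{thB}, more and more eigenvalues of the linearized operator cross zero as $\alpha$ grows. We follow the scheme of Malchiodi and Montenegro \cite{MMo} and Mahmoudi and Malchiodi \cite{MMa}; see also \cite{DKW,PPS}. One builds approximate solutions of arbitrarily high order, and shows that small eigenvalues move monotonically with the parameter. Our profile decays only like $\omega$, so that an expansion in powers of $1/\alpha$ produces growing terms. We replace it by an iteration based on the exact Green function. The Jacobi operator is identified through inner variations, as Le \cite{Le} did for the Allen--Cahn functional.

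Section \ref{s2} treats the logarithmic equation, and Section \ref{s3} contains the proof of Theorem \ref{thA}. Approximate solutions are built in Section \ref{s4}. Theorems \ref{thB} and \ref{thC} are proved in Sections \ref{s5} and \ref{s6}. Throughout, $q=p-1$ and $\delta=p-2$.

\section{A preliminary uniqueness lemma}\label{s2}

Let $\Lambda=(-\Delta)^{1/2}$ in $\R^n$, so that $\Lambda\varphi(x)=\mathrm{p.v.}\int(\varphi(x)-\varphi(x'))H(x-x')\,dx'$ with $H(x)=c_n|x|^{-n-1}$. Let $P_\tau$ be the Poisson kernel, that is, the kernel of $e^{-\tau\Lambda}$.

\begin{lemma}\label{log}
The equation $\Lambda Q=Q\log Q$ has at most one smooth, positive, radially nonincreasing solution that tends to $0$ at infinity. If $Q$ is such a solution and $\varphi$ is a bounded radial solution of $L\varphi:=\Lambda\varphi-(1+\log Q)\varphi=0$, then $\varphi=0$.
\end{lemma}

See \cite{APZ} for ground states and \cite{JZZ} for $n=1$. We cannot assume minimality, so we give a proof. It uses the sliding method \cite{BN} with the order given by averages over balls, an order used by Ma \cite{Ma} for the Choquard equation.

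\begin{proof}
\emph{Step 1: behavior at infinity and at zero.} By interior regularity $\varphi$ is smooth. By Kato's inequality, $Q$ and $|\varphi|$ are subsolutions of $(\Lambda+1)v=C1_{B_R}$ for some $C$ and $R$. Hence both are $O(\jp x^{-n-1})$. For $\zeta\in C_c^\infty(\R^n\setminus\{0\})$,
\[
-R\int Q\log Q\;\zeta(x/R)\,dx=-\int Q(x)\,(\Lambda\zeta)(x/R)\,dx\to\|Q\|_1\int H\zeta\quad\text{as }R\to\infty .
\]
Since $-Q\log Q$ is monotone for large $r=|x|$, it is asymptotic to $\|Q\|_1H$. Therefore
\begin{equation}\label{tail}
Q(r)\sim\frac{c_n\|Q\|_1}{(n+1)r^{n+1}\log r}.
\end{equation}
Moreover $\Delta Q(0)<0$. Otherwise $Q(0)-Q=O(r^4)$, and $\Delta\Lambda Q(0)=\int(Q(0)-Q)\Delta H>0$ while $\Delta(Q\log Q)(0)=0$.

\emph{Step 2: a touching principle.} For smooth radial $f$ put
\[
\bar f(r)=\int_{B_r}f,\qquad \Theta[f]=r^{-2}\Big(\frac fQ-\frac{\bar f}{\bar Q}\Big).
\]
The function $\Theta[f]$ has the sign of $(\bar f/\bar Q)'$. It is continuous on $[0,\infty)$, with $n(n+2)\Theta[f](0)=\Delta(f/Q)(0)$. Note that $\Theta[Q]=0$ and $\Theta[Q\log Q]<0$ on $[0,\infty)$. We claim that if $f\in L^1$, $\Theta[f]\le0$ and $\Theta[f](\rho)=f(\rho)=0$ for some $\rho\ge0$, then
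\begin{equation}\label{touch}
\Theta[\Lambda f](\rho)\ge0\ge\Theta[(1+\log Q)f](\rho).
\end{equation}

We have $\bar f\ge0$ on $(0,\rho)$ and $\bar f\le0$ on $(\rho,\infty)$. Let first $\rho>0$, so that $\bar f=O(|r-\rho|^3)$. The second inequality follows from $\int_{B_\rho}(1+\log Q)f=-\int_0^\rho\bar fQ'/Q\ge0$. Let $a(|x|)$ be the mean of $H(x-\cdot)$ over $\partial B_\rho$, and let $b=\Lambda1_{B_\rho}$. Integration by parts gives
\[
\rho^2Q(\rho)\,\Theta[\Lambda f](\rho)=\int_0^\infty(a'+\gamma b')\bar f\,dr,\qquad \gamma=\frac{Q(\rho)}{\bar Q(\rho)}\le\frac1{|B_\rho|}.
\]
In $B_\rho$ both $a$ and $b$ are subharmonic, so $a',b'\ge0$. For $r>\rho$, the numbers $-a'(r)$ and $b'(r)/|B_\rho|$ are the means of $-\partial_1H$ over $\partial B_\rho(re_1)$ and $B_\rho(re_1)$. As $-\partial_1H$ is positive and subharmonic in $\{x_1>0\}$, we get $a'+\gamma b'\le0$ there. This proves the first inequality.

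If $\rho=0$, then $f=O(r^4)$ and the last term of \eqref{touch} vanishes. Also $\Lambda f(0)=\int H'\bar f\,dr\ge0$ and $\Delta\Lambda f(0)=\int(\Delta H)'\bar f\,dr\ge0$. With $\Delta Q(0)<0$ this gives the claim.

\emph{Step 3: uniqueness.} Let $Q_1$ be another solution, $u_\lambda=Q_1(\lambda\,\cdot)$, $h=r\bar Q'/\bar Q$ and $h_1=r\bar Q_1'/\bar Q_1$. Then $\Theta[u_\lambda](r)$ has the sign of $h_1(\lambda r)-h(r)$. By Step 1, $h$ and $h_1$ lie in $(0,n)$ for $r>0$, and $n-h$ and $n-h_1$ are comparable to $r^2$ near $0$. At infinity, $h$ and $h_1$ are asymptotic to $c/(r\log r)$ with the same $c$. Thus $\Theta[u_\lambda]\le0$ for all large $\lambda$. Let $[\lambda_*,\infty)$ be the largest such interval in $[1,\infty)$.

Suppose $\lambda_*>1$. For $\lambda$ near $\lambda_*$ we have $\Theta[u_\lambda]<0$ outside a fixed compact set. Hence $\Theta[u_{\lambda_*}]$ vanishes at some $\rho\ge0$. Let $u=cu_{\lambda_*}$ with $u(\rho)=Q(\rho)$, and $f=u-Q$. The function $u\log u-Q\log Q-(1+\log Q)f$ is nonnegative and locally $O(f^2)$, so its image under $\Theta$ is nonpositive at $\rho$. Since $\Lambda u=\lambda_*u\log(u/c)$ and $\Theta[u](\rho)=0$, \eqref{touch} gives, at $\rho$,
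\[
0\le\Theta[\Lambda f]=\lambda_*\Theta[u\log u]-\Theta[Q\log Q]\le(\lambda_*-1)\Theta[Q\log Q]<0 .
\]
So $\lambda_*=1$ and $h_1\le h$. By symmetry $h_1=h$. Then $Q_1$ is a multiple of $Q$, and the equation forces $Q_1=Q$. Differentiating at $\lambda=1$ we also get $\Theta[rQ']\le0$.

\emph{Step 4: nondegeneracy.} We have $LQ=-Q$. Subtracting a multiple of $Q$, we see from \eqref{touch} that if $f\in L^1$ and $\Theta[f]\le0$, then $\Theta[Lf]\ge0$ at each zero of $\Theta[f]$. Now $rQ'\in L^1$ and $L(rQ')=Q\log Q$, so $\Theta[rQ']<0$ on $[0,\infty)$.

Let $f_*=-\jp x^{-n-1/2}$. Then $\Lambda f_*=O(\jp x^{-n-1})$. By \eqref{tail}, for large $r$ we have $\Theta[f_*]\le-r^{-3/2}$ and $\Theta[Lf_*]<0$. Thus $f_0=rQ'+cf_*$, with $c>0$ small, satisfies $\Theta[f_0]<0$ and $\Theta[Lf_0]<0$ on $[0,\infty)$. Also $\Theta[\varphi]=O(r^{-2}\log r)=o(|\Theta[f_0]|)$ at infinity. If $\Theta[\varphi]\not\equiv0$, there is then $s\in\R$ such that $\Theta[f_0+s\varphi]$ is nonpositive and has a zero, which is impossible. So $\varphi$ is a multiple of $Q$, and hence $\varphi=0$.
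\end{proof}

\section{The limit problem and proof of Theorem \ref{thA}}\label{s3}

The Green function of $\HH$ is
\begin{equation}\label{green}
G(z,z')=c\,tt'\int_0^1\big(|z-z'|^2+4\tau tt'\big)^{-\frac{n+1}2}d\tau .
\end{equation}
It satisfies $G\le Ctt'|z-z'|^{-n-1}$ and $\int G\,dx'=\min(t,t')$. Also $Gf\ge c\,\omega$ if $f\ge0$, $f\not\equiv0$. Let $\mathcal X$ be the space of functions $v$ with $v/\omega$ bounded and continuous on $\overline{\HH}$. Let $Y_s$ be the space of continuous $f$ with $e^{t/2}\jp x^sf$ bounded. Both carry the corresponding sup norms.

\begin{lemma}\label{gr}
If $s\ge0$ and $|f|\le e^{-t/2}\jp x^{-s}$, then $|Gf|\le Ct\jp z^{-\min(s,n+1)}$. If $s>n+1$, then $G:Y_s\to\mathcal X$ is compact.
\end{lemma}

\begin{proof}
Where $|z'-z|\le\jp z/4$ use $|f(z')|\le C\jp z^{-s}e^{-t'/4}$ and $\int G\,dx'\le t$. Elsewhere use $G\le Ctt'|z-z'|^{-n-1}$. If $s>n+1$, the same splitting shows that $Gf/\omega\to c\int t'f$ as $|z|\to\infty$, uniformly on the unit ball of $Y_s$. Local $C^{1,1/2}$ estimates then give compactness.
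\end{proof}

We note a consequence.
\begin{itemize}
\item[(D)] Let $v=G(Uv)$, $|v|\le C_0t$ and $|U|\le C_0e^{-3t/4}$. If $e^{3t/4}|U|$ is below a small constant, depending only on $n$, for $|x|\ge R$, then $|v|\le C(C_0,R)\,\omega$.
\end{itemize}
Indeed, $v\mapsto G(1_{|x|\ge R}Uv)$ is a contraction for both norms $\sup|v|/t$ and $\sup|v|/\omega$.

\begin{lemma}\label{basic}
Let $2<p<p_n$. Then profiles exist. Each profile $w$ is decreasing in $|x|$ and, with $V=qe^{-t}w^\delta$, satisfies
\begin{equation}\label{stab}
\int|\nabla\varphi|^2\ge\int V\varphi^2\quad\text{for all }\varphi\in\cD(\HH\cap\{x_1>0\}).
\end{equation}
It is nondegenerate if $\phi=G(V\phi)$ has no nonzero solution in $\mathcal X$ that is radial in $x$.
\end{lemma}

\begin{proof}
As in \cite{BW,CPY}, minimize $\int|\nabla w|^2$ subject to $\int e^{-t}|w|^p=1$. By Steiner symmetrization we may take the minimizing sequence radially nonincreasing in $x$. Its $L^2$ norms on unit cubes are $O((1+t)\jp x^{-n/2})$, by Hardy's inequality $\int w^2/t^2\le4\int w_t^2$. The Sobolev inequality on these cubes then shows that it is precompact in $L^p(e^{-t}dz)$. A multiple $w$ of the minimizer solves \eqref{limit}. Local estimates give $w\le Ct$, and $w\to0$ as $|x|\to\infty$ for bounded $t$. By (D) it is a profile.

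For any profile, $t^2V\to0$ at infinity and at $t=0$. So Hardy's inequality gives the maximum principle for $-\Delta-V$ outside a compact subset of $\HH$, and the moving planes method \cite{GNN} applies in the $x$ directions. It yields $\partial_{x_1}w<0$ for $x_1>0$, and \eqref{stab} follows.

Let $\phi\in\cD$ solve $-\Delta\phi=V\phi$. Local estimates give $|\phi|\le Ct$, and repeated use of Lemma \ref{gr} gives $\phi\in\mathcal X$. For a unit vector $e\in\R^n$, the function $-\partial_ew$ is a positive, hence first, Dirichlet eigenfunction with weight $V$ in $\{x\cdot e>0\}$. So the odd part of $\phi$ under reflection in $e^\perp$ is a multiple of $\partial_ew$. If $\phi$ is orthogonal to all $\partial_{x_i}w$, it is therefore radial.
\end{proof}

Let $j_0$ be the first zero of the Bessel function $J_0$, and put
\[
\lambda_1=j_0^2/4,\qquad\psi(t)=J_0(j_0e^{-t/2}).
\]
Then $-\psi''=\lambda_1e^{-t}\psi$, and $\psi$ increases from $\psi(0)=0$ to $1=\lambda_1\int te^{-t}\psi\,dt$. The number $\lambda_1$ is the best constant in $\int|\nabla\varphi|^2\ge\lambda_1\int e^{-t}\varphi^2$ on $\cD(\HH)$.

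\begin{lemma}\label{bounds}
Let $2<\underline p<\bar p<p_n$. There are $C$ and $T$ such that every profile with $p\in(2,\bar p]$ satisfies
\[
\lambda_1\le\|w\|_\infty^\delta\le C,\qquad\max_{t\le T}w(0,t)\ge\tfrac12\|w\|_\infty .
\]
The set of pairs $(p,w)$, with $p\in[\underline p,\bar p]$ and $w$ a profile, is compact in $\R\times\mathcal X$.
\end{lemma}

\begin{proof}
Let $\mu=\|w\|_\infty^\delta$, and let $(0,t_0)$ be a maximum point. Testing \eqref{limit} with $w$ gives $\mu\ge\lambda_1$. Next, $\mu e^{-t_0}\le C$. Otherwise a blow-up at $(0,t_0)$ gives a bounded positive solution of $-\Delta v=v^q$, $1\le q<p_n-1$, in $\R^{n+1}$ or in a half-space with zero boundary values. For $q>1$ there is none by \cite{GS,Da2}. For $q=1$ there is none because the domain contains arbitrarily large balls.

Let $T=\log2\mu$. For $t\ge T$ the maximum principle gives
\[
w\le w(0,T)+\mu(e^{-T}-e^{-t})\|w\|_\infty\le w(0,T)+\tfrac12\|w\|_\infty .
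\]
So $w(0,t_1)\ge\frac12\|w\|_\infty$, where $t_1=\min(t_0,T)\in[T-C,T]$. Suppose $\mu$ is large. Near $(0,t_1)$ we have $|\Delta w|\le C\|w\|_\infty$, hence $w\ge\frac14\|w\|_\infty$ on a ball of fixed radius. Comparison with the Green function gives $w\ge cT^{-n-1}\|w\|_\infty$ on the unit ball centered at $(0,2)$. The infimum of $e^{-t}w^\delta$ on this ball is at most its first Dirichlet eigenvalue. Thus $\mu\le C(\log2\mu)^{(n+1)\delta}$, and $\mu$ and $T$ are bounded.

Let now $w_j$ be profiles with exponents tending to $p\in[\underline p,\bar p]$. A subsequence converges in $C^1_{loc}$ to a solution $w\ne0$. The function $w_*(t)=\lim_{|x|\to\infty}w$ is a bounded solution of $-w_*''=e^{-t}w_*^q$ with $w_*(0)=0$. Letting the support in \eqref{stab} spread in $x$, we get $\int w_*'^2\ge q\int e^{-t}w_*^p=q\int w_*'^2$. So $w_*=0$. By monotonicity in $|x|$, (D) applies to $U=e^{-t}w_j^{\delta_j}$ uniformly for large $j$. Hence $w_j$ is bounded in $\mathcal X$, and $-\Delta w_j$ is bounded in $Y_s$ for some $s>n+1$. Lemma \ref{gr} concludes the proof.
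\end{proof}

The next lemma shows how $\Lambda$ arises.

\begin{lemma}\label{layer}
Let $\eta_j\downarrow0$, and let $v_j\in\mathcal X$ be uniformly bounded solutions of
\[
-\Delta v_j=\lambda_1e^{-t}v_j+\eta_jF_j .
\]
Assume that $|\eta_jF_j|\le Ce^{-t/2}$ and that, for each $R$ and large $j$, $|F_j|\le C_Re^{-t/2}$ for $|x|\le R/\eta_j$. Then along a subsequence $v_j(x/\eta_j,t)/\psi(t)\to h(x)$ locally uniformly in $\overline{\HH}$, where $h$ is bounded and continuous, and
\[
\Lambda h=\lim\int_0^\infty F_j(x/\eta_j,t)\psi(t)\,dt\quad\text{in distributions}.
\]
\end{lemma}

\begin{proof}
As a convolution operator in $x$,
\[
G(t,t')=\frac12\int_{|t-t'|}^{t+t'}P_\tau\,d\tau=\min(t,t')-\Lambda\mathcal P(t,t'),
\]
where $\mathcal P(t,t')=\frac12\int_{|t-t'|}^{t+t'}\int_0^\tau P_s\,ds\,d\tau$ is a positive kernel of mass $tt'$. Let $f_j=-\Delta v_j$. Multiply $v_j=Gf_j$ by $\lambda_1e^{-t}\psi$ and integrate in $t$. This gives
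\[
\Lambda b_j=\eta_j\int F_j\psi\,dt,\qquad b_j=\iint\lambda_1e^{-t}\psi(t)\,\mathcal P(t,t')*f_j(\cdot,t')\,dt\,dt' .
\]
The functions $b_j(\cdot/\eta_j)$ are uniformly bounded, and their images under $\Lambda$ are locally bounded. By interior estimates a subsequence converges locally uniformly to some $h$, which satisfies the stated equation.

Let $\eta_jx_j\to x$. Any $C^1_{loc}$ limit $v$ of $v_j(x_j+\cdot,\cdot)$ is a bounded solution of $v=\lambda_1G(e^{-t}v)$. At each nonzero frequency in $x$, the operator on the right has norm less than $1$ in $L^2(e^{-t}dt)$ and depends smoothly on the frequency. So the Fourier transform of $v$ in $x$ is supported at $0$, and $v=c\psi$. By dominated convergence $b_j(x_j)\to c(\lambda_1\int te^{-t}\psi)^2=c$. Hence $c=h(x)$.
\end{proof}

\begin{proposition}\label{near2}
For $p$ close to $2$ there is exactly one profile, and $\phi=G(V\phi)$ has no nonzero radial solution in $\mathcal X$.
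\end{proposition}

\begin{proof}
Take profiles $w_j$ with $\delta=\delta_j\to0$; we pass to subsequences freely. Put
\[
u_j=\lambda_1^{-1/\delta}w_j,\qquad a_j=\|u_j\|_\infty\ge1,\qquad c_1=\lambda_1\int e^{-t}\psi^2dt .
\]
Then $-\Delta u_j=\lambda_1e^{-t}u_j^{1+\delta}$.

\emph{Step 1: $a_j$ is bounded.} By Lemma \ref{bounds}, $u_j/a_j$ converges to a positive solution of $-\Delta v=\lambda_1(\lim a_j^\delta)e^{-t}v$. Since $\lambda_1$ is the best constant, $a_j^\delta\to1$. If $a_j\to\infty$, apply Lemma \ref{layer} to $u_j/a_j$ with $\eta_j=a_j^\delta-1\gg\delta$. We obtain $\Lambda h=c_1h$ with $h\ge0$ and $h(0)>0$. Testing with $P_R$, which satisfies $\Lambda P_R\le(n/R)P_R$, gives a contradiction for large $R$.

\emph{Step 2: the limit.} Apply Lemma \ref{layer} to $u_j$ with $\eta_j=c_1\delta$. Then $\Lambda h=h(\log h+c_0)$, where $c_0=c_1^{-1}\lambda_1\int e^{-t}\psi^2\log\psi$. So $Q=e^{c_0}h$ is a nonzero, nonnegative, radially nonincreasing solution of $\Lambda Q=Q\log Q$. By the maximum principle it is positive, and hence smooth. By \eqref{green} it follows that
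\begin{equation}\label{low}
u_j(x,t)\ge c_R\,t(1+t)^{-n-1}\quad\text{for }|x|\le R/\eta_j .
\end{equation}
Use $\psi(t)\zeta(\eta_jz)$ in \eqref{stab}, where $\zeta\in C_c^\infty(\R^{n+1}\cap\{x_1>0\})$. As $qu_j^\delta-1\ge\delta(1+q\log u_j)$, \eqref{low} allows us to pass to the limit:
\[
\int_{\HH}|\nabla\zeta|^2\ge\int_{\R^n}(1+\log Q)\,\zeta(x,0)^2dx .
\]
The limit of $Q$ at infinity is a constant solution, so it is $0$ or $1$. Dilating $\zeta$ excludes $1$. Thus $Q$ is the unique solution of Lemma \ref{log}.

\emph{Step 3: conclusion.} If the proposition fails, there are two such sequences $u_j,\tilde u_j$, possibly equal, and radial $\phi_j\in\mathcal X$ with
\[
-\Delta\phi_j=\lambda_1e^{-t}(1+d_j)\phi_j,\qquad d_j=q\hat u_j^\delta-1,\qquad\sup|\phi_j|/\psi=1,
\]
where $\hat u_j$ lies between $u_j$ and $\tilde u_j$. By \eqref{low} and Lemma \ref{layer}, $\phi_j(x/\eta_j,t)/\psi(t)$ converges locally uniformly to a bounded radial solution of $L\varphi=0$. This limit is zero by Lemma \ref{log}.

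Consider the probability measures $d\pi_z=\lambda_1G(z,z')e^{-t'}\psi(t')\,dz'/\psi(t)$. By the bounds on $G$, for $T,\varrho\ge1$,
\begin{gather*}
\pi_z(t'>T)\le CTe^{-T},\qquad\pi_z(|x'-x|>\varrho)\le C(1+t)/\varrho,\\
\pi_z(|z'|\le\varrho)\le C(\varrho/|z|)^n\quad\text{if }|z|\ge2\varrho .
\end{gather*}
For $v=u_j,\tilde u_j,\phi_j$, the function $|v|/\psi$ is uniformly bounded, and its value at $z$ is at most $C\int|v|/\psi\,d\pi_z$. Since $Q\to0$ at infinity and $u_j,\tilde u_j$ decrease in $|x|$, the first and third bounds give $R$ such that $\hat u_j\le1/3$, and so $d_j<0$, for $|z|\ge R/\eta_j$. The first and second bounds give $\phi_j/\psi\to0$ uniformly for $|z|\le R/\eta_j$.

Hence, up to sign, $\phi_j/\psi$ attains the value $1$ at a point with $|z|>R/\eta_j$. Near this point $\psi-\phi_j$ is nonnegative and strictly superharmonic. This contradicts the maximum principle, or Hopf's lemma if the point is on the boundary.
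\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Profiles are the zeros of $F(p,w)=w-G(e^{-t}w^q)$ in the open set $\{\inf w/\omega>0\}$ of the radial subspace of $\mathcal X$. Writing $w^q=\omega^q\exp(q\log(w/\omega))$, we see from Lemma \ref{gr} that $F$ is real analytic and that $F_w$ is a compact perturbation of the identity. Let $\mathcal R$ be the set of zeros at which $F_w$ is invertible. It is locally a graph over $p$, and its elements are nondegenerate by Lemma \ref{basic}.

We use the local structure behind the theory of \cite{Da1,BT}. Near a point of $\overline{\mathcal R}\setminus\mathcal R$, a Lyapunov--Schmidt reduction identifies $\mathcal R$ with $\{f=0,\ \det f_a\ne0\}$, where $f(p,a)$ is an analytic map from $\R\times\R^d$ to $\R^d$. The irreducible components of the complex germ $\{f=0\}$ on which $\det f_a\not\equiv0$ are finitely many curves. Each meets $\{\det f_a=0\}$ only at the base point. The real points of such a curve are either the base point alone or two half-branches \cite[\S3]{Mi}. So the points of $\overline{\mathcal R}\setminus\mathcal R$ are isolated, and an even number of arcs of $\mathcal R$ ends at each of them.

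Let $E_n$ be the set of exponents of these points. By Lemma \ref{bounds} and Proposition \ref{near2} it is finite in $(2,\bar p]$. By compactness, the number of points of $\mathcal R$ over $p\notin E_n$ is finite and locally constant, and its parity does not change across $E_n$. This number is $1$ near $p=2$, so it never vanishes.
\end{proof}

\section{Approximate solutions}\label{s4}

In this section and the next we assume the hypotheses of Theorem \ref{thB}. All unknown functions and normal fields are $\mathcal G$-invariant, and all our operations preserve this.

Let $S=S^{N-1}$, $\mathcal C=S\times(0,\infty)$ and $m=(N-2)/2$. The change of variables
\begin{equation}\label{change}
u(r\theta)=\e^{-2/\delta}r^{-m}v(\theta,t),\qquad r=e^{-\e t},\qquad\e^{-1}=\alpha+2-m\delta,
\end{equation}
turns \eqref{henon} into
\begin{equation}\label{cyl}
A_\e v:=-v_{tt}-\e^2\Delta_Sv+\e^2m^2v=e^{-t}v^q\quad\text{in }\mathcal C,\qquad v(\cdot,0)=0 .
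\end{equation}
We put $\nabla_\e=(\e\nabla_\theta,\partial_t)$, $d\nu=\e^{-n}d\theta\,dt$ and $\|v\|^2=\jp{v,v}=\int(|\nabla_\e v|^2+\e^2m^2v^2)\,d\nu$.

Fix a small $r_0$. In the tube of radius $4r_0$ about $M$ write $\theta=\exp_y(\e x)$, with $y\in M$ and $x$ normal to $M$ at $y$. There $d\nu=(1+O(\e|x|))\,dy\,dz$, where $z=(x,t)$. On all of $S$, $|x|$ means $\dist(\theta,M)/\e$. We denote by $\nabla_y$ the horizontal gradient given by the normal connection. Radial functions and $O(n)$-equivariant operators on $\HH$, such as $w$ and $G$, are used fiber by fiber. Take a cutoff $\chi_0$ equal to $1$ on $[0,r_0]$ and to $0$ on $[2r_0,\infty)$, and set
\[
\chi=\chi_0(\e|x|)\chi_0(\e t),\quad W=\chi w,\quad f_0=e^{-t}w^q,\quad K_\e=e^{-t}\chi_0(\e t).
\]

Let $\mathcal J$ be the second variation of the volume of $M$ and $J$ its operator. Thus $\mathcal J(\xi,\xi')$ is $\int_M\nabla\xi\cdot\nabla\xi'$ plus a term of order zero. By (H) and averaging over $\mathcal G$, there are invariant Killing fields $\Omega_j$ whose normal parts $\Omega_j^\perp$ form an $L^2$-orthonormal basis of the invariant Jacobi fields. Let $\Pi^\perp$ be the projection onto their orthogonal complement.

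We work with families defined for small $\e$. Call \emph{admissible} the following vector fields: smooth fields on $S$ that are tangent to $M$; the fields $\e X$, with $X$ any smooth field on $S$; and $\e\partial_\e$. Below, $D$ is any product of admissible fields, possibly empty. Fix
\[
\beta=\min(1/4,\delta),\qquad s=n+1+\beta,\qquad\kappa=\beta/12,
\]
so that $(n+1)q\ge s+\beta$. We define three classes of families.
\begin{itemize}
\item $\mathcal Y$: functions supported in $\{\e t\le2r_0\}$, with $Df$ continuous and $|Df|\le C_De^{-t/2}\jp x^{-s}$.
\item $\mathcal V_a$, for $a=0,\beta$: functions with $t^{-1}|Dv|+|\nabla_\e Dv|\le C_D\jp z^{a-n-1}e^{-\e mt/2}$.
\item $\Sigma$: normal fields on $M$ that are bounded with all their derivatives under $\nabla$ and $\e\partial_\e$.
\end{itemize}
In each class, the \emph{sup norm} is the best constant for empty $D$. We use the following interpolation principle.
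\begin{itemize}
\item[(I)] Suppose that a family belongs to $\e^{-a}$ times one of these classes, for some $a$, and that its sup norm is $O(\e^\gamma)$. Then it belongs to $\e^{\gamma'}$ times that class for all $\gamma'<\gamma$. In $\Sigma$ it is enough that its norm in the dual of $C^1$ be $O(\e^\gamma)$. The same holds if the families depend on a parameter $\tau\in[0,1]$ and $\partial_\tau$ is counted as admissible.
\end{itemize}
To see this, apply the Landau--Kolmogorov inequalities along the integral curves of one field at a time. The weights change by bounded factors in unit time, and commutators with $\nabla_\e$ are controlled by $\nabla_\e$. For $\Sigma$, first interpolate between Sobolev norms on $M$.

\begin{lemma}\label{Ge}
Let $G_\e=A_\e^{-1}$ and $f\in\mathcal Y$. Then $G_\e f$ and $\chi G(\chi f)$ belong to $\mathcal V_0$, and their difference belongs to $\e^{2\kappa}\mathcal V_\beta$. Moreover $G_\e(\chi f_0)\ge c\,\omega$ for $\e t\le2r_0$.
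\end{lemma}

\begin{proof}
By the formula for the Green function of $B$, the kernel of $G_\e$ with respect to $\e^{1-N}d\theta'dt'$ is
\begin{gather*}
\Gamma=c\,b\int_0^1(a+4\tau b)^{-N/2}d\tau,\\
a=\e^{-2}\Big(|\theta-\theta'|^2+4\sinh^2\frac{\e(t-t')}2\Big),\qquad b=\e^{-2}\sinh\e t\,\sinh\e t',
\end{gather*}
where $c$ is the constant in \eqref{green} for $\R^N_+$. For a vector field $X$ on $S$,
\[
X\int\Gamma f\,d\theta'=\int\big[f\,(X_\theta+X_{\theta'})\Gamma+\Gamma\,(Xf+f\Div X)\big]d\theta' .
\]
Let $D$ act on $\Gamma$ in this diagonal way. For $\e t'\le2r_0$, the ratios $Da/a$ and $Db/b$ are bounded by powers of $1+\e t$. One further derivative $\nabla_\e$ costs a factor $\e+t^{-1}+a^{-1/2}$. Put $R^2=\e^{-2}|\theta-\theta'|^2+(t-t')^2$. Then $a\ge cR^2e^{\e t}(1+\e t)^{-2}$ and $b\le Ctt'e^{\e t}$, and therefore
\[
t^{-1}|D\Gamma|+|\nabla_\e D\Gamma|\le Ce^{-\e mt/2}\,(t^{-1}+R^{-1})\min(R^{2-N},tt'R^{-N}).
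\]

We integrate this against $e^{-t'/2}\jp{x'}^{-s}$, omitting the factor $e^{-\e mt/2}$. The term $R^{-1}$ matters only where $R<t/2$, and this region contributes $O(\jp z^{-s})$. So does the region $R\le\jp z/4$, as in Lemma \ref{gr}. The measure $t'e^{-t'/2}\jp{x'}^{-s}\e^{1-N}d\theta'dt'$ gives mass $O(\varrho^k)$ to $\{R\le\varrho\}$. Hence the region $R\ge\varrho$ contributes $O(\varrho^{k-N})=O(\varrho^{-n-1})$ to the term with $t^{-1}$. Taking $\varrho=\jp z/4$ we get $G_\e f\in\mathcal V_0$. The same argument with \eqref{green} applies to $\chi G(\chi f)$. The lower bound follows by integrating over $\{|x'|\le1,\ 1\le t'\le2,\ R\le C\jp z\}$, a set of measure at least $c\jp z^k$.

It remains to compare the two functions. Let $|z|\le\e^{-1/4}$, and use Fermi coordinates centered at $y$ and scaled by $\e^{-1}$. Where $R\le\e^{-1/2}$, the quantities $a$, $b$, their gradients and the volume element agree with the Euclidean ones up to a relative error $O(\e^{1/2})$. There $f(y',z')-f(y,z')=O(\e^{1/2})e^{-t'/2}\jp{x'}^{-s}$. The region $R\ge\e^{-1/2}$ contributes $O(\e^{(n+1)/2})=O(\e^{1/2}\jp z^{-n-1})$, also for the Euclidean kernel. The Green function of $\R^N_+$, integrated over $\R^k$, is $G$. So the difference is $O(\e^{1/2})$ in the sup norm of $\mathcal V_0$ on $|z|\le\e^{-1/4}$. Elsewhere each term is $O(\e^{\beta/4})$ in the sup norm of $\mathcal V_\beta$. Now apply (I).
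\end{proof}

Let $c_2=\int V(\partial_{x_1}w)^2$. On $Y_s$ define
\[
\Pi h=c_2^{-1}V\nabla_xw\cdot\int h\,\nabla_xw\,dz,\qquad\mathcal Kh=VGh-\Pi h .
\]

\begin{lemma}\label{fiber}
The operator $1-\mathcal K$ has an inverse $1+\mathcal B$ on $Y_s$. We have $\chi f_0\in\mathcal Y$ and $W\in\mathcal V_0$, and the operators $\chi\Pi\chi$, $\chi\mathcal K\chi$, $\chi\mathcal B\chi$ preserve $\mathcal Y$. The product of $1+\chi\mathcal B\chi$ and $1-\chi\mathcal K\chi$, in either order, is $1+O(\e^\beta)$ for the sup norm.
\end{lemma}

\begin{proof}
By Lemma \ref{gr}, $\mathcal K$ is compact. If $h=\mathcal Kh$, pairing with $\nabla_xw=G(V\nabla_xw)$ gives $\Pi h=0$. Then $Gh$ is a solution of the linearized equation that is orthogonal to $\nabla_xw$. By nondegeneracy $h=0$, so the inverse exists.

Let $T$ range over the affine maps of $\R^n$ near the identity. By \eqref{green}, the conjugate $G_T$ of $G$ by $T$ depends smoothly on $T$ as an operator $Y_s\to\mathcal X$. The map $T\mapsto f_0\circ T\in Y_s$ is continuous and solves $f=e^{-t}(G_Tf)^q$. Its integrals against test functions are smooth in $T$. Adding $n$ such conditions to the equation makes its linearization left invertible. So the map is smooth, by the implicit function theorem. Thus all derivatives of $w$ along affine vector fields in $x$ are $O(\omega)$. It follows that the conjugates of $\Pi$, $\mathcal K$ and $\mathcal B$ are smooth in $T$ as well. In the tube, admissible fields are combinations, with smooth coefficients, of $\partial_y$, $\e\partial_\e$ at fixed $x$, and affine fields in $x$. This gives the second assertion.

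Finally, $\mathcal Kh$ and $\mathcal Bh=\mathcal K(1+\mathcal B)h$ are $O(e^{-3t/4}\jp x^{-s-\beta})\|h\|_{Y_s}$. The two products equal $1+\chi\mathcal B(1-\chi^2)\mathcal K\chi$ and $1+\chi\mathcal K(1-\chi^2)\mathcal B\chi$, and the last assertion follows.
\end{proof}

We turn to inner variations. Let $\tilde\chi$ be a cutoff function of $\dist(\theta,M)$, equal to $1$ up to $2r_0$ and to $0$ beyond $3r_0$. For a normal field $\xi$ let $X_\xi=\e^{-1}\tilde\chi\,\xi(y)\cdot\nabla_x$. This vector field on $S$ does not depend on $\e$; let $\Phi_\xi$ be its flow at time one. For bounded $v$ of finite norm put
\[
E(v)=\int e(v)\,d\nu,\qquad e(v)=\tfrac12(|\nabla_\e v|^2+\e^2m^2v^2)-\tfrac1pK_\e v_+^p .
\]
Let $E_1(v)$ and $E_2(v)$ be the first and second derivatives of $\xi\mapsto E(v\circ\Phi_\xi^{-1})$ at $\xi=0$. With primes denoting derivatives in $v$, the chain rule gives
\begin{equation}\label{inner}
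\begin{aligned}
E_1(v)[\xi]&=-E'(v)[X_\xi v],\\
E_1'(v)[\xi,\varphi]&=-E''(v)[X_\xi v,\varphi]-E'(v)[X_\xi\varphi],\\
E_2(v)[\xi,\xi]&=E''(v)[X_\xi v,X_\xi v]+E'(v)[X_\xi^2v].
\end{aligned}
\end{equation}
Let $I=(\frac12-\frac1p)\int e^{-t}w^p>0$ be the energy of $w$. It is stationary under linear changes of the variable $x$, which means that
\begin{equation}\label{poh}
\int\partial_{x_i}w\,\partial_{x_j}w\,dz=I\delta_{ij}.
\end{equation}
Let $|v|_*$ be the sup norm of $\mathcal V_\beta$ with the term $t^{-1}\tilde\chi|\nabla_yv|$ added. It is bounded on each family in $\mathcal V_\beta$.

\begin{lemma}\label{var}
We have $E_1(W)[\xi]=O(\e^{3/2})\|\xi\|_{C^1}$. On sets bounded for $|\cdot|_*$, the first and second derivatives of $v\mapsto E_1(v)[\xi]$ in this norm are $O(\e)\|\xi\|_{C^1}$. If $v\in\mathcal V_0$ and $v-W\in\e^\kappa\mathcal V_\beta$, then
\begin{align}
E_1'(v)[\xi,\varphi]&=-\int\e\nabla_y\varphi\cdot(\nabla\xi\cdot\nabla_xW)\,d\nu+O(\e^\kappa)\|\xi\|_{H^1}\|\varphi\|,\label{mixed}\\
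E_2(v)[\xi,\xi']&=I\mathcal J(\xi,\xi')+O(\e^\kappa)\|\xi\|_{H^1}\|\xi'\|_{H^1}.\label{second}
\end{align}
\end{lemma}

\begin{proof}
The number $E(v\circ\Phi_\xi^{-1})$ is the energy of $v$ in the metric pulled back by $\Phi_\xi$. This metric is a smooth function of $(y,\e x,\xi(y),\nabla\xi(y))$. In particular, with $X=X_\xi$,
\begin{equation}\label{stress}
E_1(v)[\xi]=\int\big(e(v)\Div X-\e^2\nabla X(\nabla_\theta v,\nabla_\theta v)\big)d\nu .
\end{equation}
On $M$, the derivatives of $X$ in normal directions vanish, and $\Div X=0$ because $M$ is minimal. So the integrand equals $-\e\nabla_yv\cdot(\nabla\xi\cdot\nabla_xv)$, plus a quadratic form in $\e\nabla_yv$ with coefficients $O(|\xi|)$, plus terms with coefficients $O(\e|x|)(|\xi|+|\nabla\xi|)$. Since $\int_{\HH}\jp z^{1+2(\beta-n-1)}dz<\infty$, the bound on the derivatives follows. So does \eqref{mixed}, by the Cauchy--Schwarz and Hardy inequalities in each fiber.

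For $v=W$ we have $\nabla_yW=0$, and the terms of first order in $\e x$ are odd in $x$. What remains is bounded by $C\|\xi\|_{C^1}\e^2\int_{|z|\le C/\e}\jp z^{-2n}dz=O(\e^{3/2})\|\xi\|_{C^1}$.

In $E_2$ we may replace $v$ by $w$, remove the cutoffs and the mass term, and freeze the coefficients at $x=0$. This changes each fiber integral by $O(\e^\kappa)(|\xi|+|\nabla\xi|)(|\xi'|+|\nabla\xi'|)$. We obtain the second derivative at $\xi=0$ of
\[
\int_Ma_\xi\,(\det\gamma_\xi)^{-1/2}\int_{\HH}\Big(\tfrac12w_t^2+\tfrac12\gamma_\xi^{ij}\,\partial_{x_i}w\,\partial_{x_j}w-\tfrac1pe^{-t}w^p\Big)dz\,dy .
\]
Here $a_\xi$ is the volume element of $\Phi_\xi(M)$, and $\gamma_\xi$ is the normal block of the inverse metric on $M$. We have $\gamma_\xi=\mathrm{Id}+O(|\xi|^2+|\nabla\xi|^2)$. By \eqref{poh}, the factor that multiplies $a_\xi$ equals $I$ up to fourth order. This proves \eqref{second}.
\end{proof}

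\begin{proposition}\label{approx}
For every $K$ there is $f\in\mathcal Y$ such that $v=G_\e f$ satisfies $v-W\in\e^\kappa\mathcal V_\beta$, $v\ge c\,\omega$ for $\e t\le2r_0$, and
\[
g:=A_\e v-K_\e v_+^q\in\e^K\mathcal Y .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the equations.} For $\sigma\in\Pi^\perp\Sigma$ and $h\in\mathcal Y$ put
\[
f=\chi f_0+\e^\kappa\chi\,\sigma\cdot\nabla_xf_0+\e^{3\kappa/2}h,
\]
and define $v$ and $g$ accordingly. By Lemma \ref{Ge}, for small $\e$ we have $v\ge c\,\omega$ and $|Dv|\le C_Dv$ on the support of $K_\e$. Hence $g\in\mathcal Y$. Also
\begin{equation}\label{exp}
v-W-\e^{1+\kappa}X_\sigma W-\e^{3\kappa/2}\chi G(\chi h)\in\e^{2\kappa}\mathcal V_\beta .
\end{equation}
We use Taylor's formula and $\nabla_xf_0=V\nabla_xw$ where $\chi=1$, and the inequality $(n+1)q\ge s+\beta$ everywhere. This gives, in the sup norm of $\mathcal Y$,
\[
F_1:=\e^{-3\kappa/2}g+\chi\Pi\chi h=(1-\chi\mathcal K\chi)h+O(\e^{\kappa/2}).
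\]

Define a normal field $\mathcal S$ by
\[
\int_M\mathcal S\cdot\xi=\int g\,X_\xi v\,d\nu=-E_1(v)[\xi].
\]
It is a fiber integral, and it belongs to $\e^{-1}\Sigma$. The fields $X_\xi$ and $X_\sigma$ commute on the support of $W$. So \eqref{inner} gives $E_1'(W)[\xi,X_\sigma W]=-E_2(W)[\xi,\sigma]$. By \eqref{exp} and Lemma \ref{var},
\[
\int_M\mathcal S\cdot\xi=\e^{1+\kappa}I\mathcal J(\sigma,\xi)+O(\e^{1+3\kappa/2})\|\xi\|_{C^1}.
\]
Thus $F_2:=I^{-1}\e^{-1-\kappa}\Pi^\perp\mathcal S=J\sigma+O(\e^{\kappa/2})$ in the dual of $C^1$.

\emph{Step 2: iteration.} For $U=(\sigma,h)$ set
\[
\mathcal T(U)=\big(\sigma-J^{-1}F_2,\ h-(1+\chi\mathcal B\chi)F_1\big).
\]
By Lemma \ref{fiber}, $\mathcal T(U)\in\e^{-3}(\Sigma\times\mathcal Y)$. By Step 1 and (I) it belongs in fact to $\e^{\kappa/4}(\Sigma\times\mathcal Y)$. This holds for every family $U$, including families with a parameter $\tau$. If $U'=U+\e^a\dot U$, with $\dot U\in\Pi^\perp\Sigma\times\mathcal Y$ and $a\ge0$, apply it to $U+\tau\dot U$ and integrate $\partial_\tau$ from $0$ to $\e^a$. We get
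\[
\mathcal T(U')-\mathcal T(U)\in\e^{a+\kappa/4}(\Sigma\times\mathcal Y).
\]
So the iterates $U_0=0$, $U_{i+1}=\mathcal T(U_i)$ satisfy $U_{i+1}-U_i\in\e^{(i+1)\kappa/4}(\Sigma\times\mathcal Y)$. Fix $U=U_i$ with $i$ large. By Lemma \ref{fiber}, $F_1$ and $F_2$ are $O(\e^{K+1})$ in the sup norms. Thus, for some normal field $\ell$,
\[
g=\chi V\,\ell\cdot\nabla_xw+O(\e^{K+1}),\qquad\Pi^\perp\mathcal S=O(\e^{K+1}).
\]

\emph{Step 3: the field $\ell$ is negligible.} By the definition of $\mathcal S$,
\[
\e\mathcal S=c_2\ell+o(1)\|\ell\|_\infty+O(\e^{K+1}).
\]
By rotation invariance, $\int g\,\Omega_jv\,d\nu=0$. The function $\e\Omega_jv$ is bounded, and tends to $\Omega_j^\perp\cdot\nabla_xw$ locally uniformly in $z$. Hence
\[
c_2\int_M\ell\cdot\Omega_j^\perp=o(1)\|\ell\|_\infty+O(\e^{K+1}).
\]
Together these give $\|\ell\|_\infty=O(\e^{K+1})$, and (I) concludes the proof.
\end{proof}

\section{Small eigenvalues and proof of Theorem \ref{thB}}\label{s5}

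Let $v=v_\e$ be given by Proposition \ref{approx}, with $K\ge6$. Put $V_\e=qK_\e v_+^\delta$ and $Z_j=\e\Omega_jv$. On the invariant functions of $H^1_0(\mathcal C)$ consider the forms
\[
\mathcal Q(\phi,\phi')=\jp{\phi,\phi'}-\int V_\e\phi\phi'\,d\nu,\qquad
\tilde{\mathcal Q}(\phi,\phi')=\mathcal Q(\phi,\phi')+\sum_j\jp{\phi,Z_j}\jp{\phi',Z_j}.
\]
Note that $\mathcal Q=E''(v)$. Since $(A_\e-V_\e)Z_j=\e\Omega_jg$, we have
\begin{equation}\label{Z}
\mathcal Q(Z_j,\phi)=O(\e^K)\|\phi\|,\qquad\jp{Z_i,Z_j}\to c_2\delta_{ij}.
\end{equation}
With respect to $\jp{\cdot,\cdot}$, the form $\tilde{\mathcal Q}$ is a compact perturbation of the identity. Let $\mu_1(\e)\le\mu_2(\e)\le\dots$ be its min-max values.

\begin{proposition}\label{mono}
Let $\e$ be small, and let $\phi$ be an eigenfunction with eigenvalue $|\mu|\le\e^3$. Then, at fixed $\phi$,
\[
\e\partial_\e\big(\tilde{\mathcal Q}(\phi,\phi)/\|\phi\|^2\big)\ge c\,\e^2 .
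\]
\end{proposition}

\begin{proof}
Write $\phi=X_\xi v+\varphi$, where $\xi$ is determined by the conditions
\begin{equation}\label{orth}
\int\varphi\,\chi V\nabla_xw\,dz=0\quad\text{on every fiber}.
\end{equation}
The functions $\phi,\varphi$ and the field $\xi$ are of class $H^2$. Normalize by $\|\xi\|_{H^1}^2+\|\varphi\|^2=1$. Since $\|X_{\xi'}v\|\le C\e^{-1}\|\xi'\|_{H^1}$ for all $\xi'$, we have $\|\phi\|\le C/\e$. Testing the eigenvalue equation with the $Z_j$ and using \eqref{Z} gives $\jp{\phi,Z_j}=O(\e^{K-1})$. Hence
\begin{equation}\label{null}
\mathcal Q(\phi,\phi')=O(\e^2)\|\phi'\|\quad\text{for all }\phi'.
\end{equation}
By \eqref{inner}, up to terms that contain $g$ and have relative size $O(\e^{K-2})$,
\begin{equation}\label{blocks}
\mathcal Q(X_\xi v,X_{\xi'}v)=E_2(v)[\xi,\xi'],\qquad\mathcal Q(X_{\xi'}v,\varphi')=-E_1'(v)[\xi',\varphi'].
\end{equation}

\emph{Step 1: localization.} Take $\zeta(|z|)$ equal to $0$ for $|z|\le\e^{-1/4}$ and to $1$ for $|z|\ge\e^{-1/2}$, with $|\nabla_\e\zeta|\le C/(|z||\log\e|)$. Use $\phi'=\zeta^2\varphi$ in \eqref{null}. The term with $X_\xi v$ is $o(1)$ by \eqref{mixed}. The terms with $\nabla_\e\zeta$ and $V_\e$ are $o(1)$ by Hardy's inequality, since $t^2V_\e$ is small on the support of $\zeta$. So $\|\zeta\varphi\|=o(1)$.

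Let $\varphi_0=(1-\zeta)\varphi$. Denote by $(\cdot,\cdot)$ and $|\cdot|_2$ the scalar product and norm of $L^2(dy\,dz)$. Hardy's inequality gives $\e|\varphi_0|_2=O(\e^{1/2})$. Put
\[
\mathcal W=\e\nabla_y\varphi_0+\nabla\xi\cdot\nabla_xw,\qquad Q_0(a,b)=\int_{\HH}(\nabla_za\cdot\nabla_zb-Vab)\,dz .
\]
Note that $t^2|V_\e-V|\to0$ uniformly. From \eqref{null}, \eqref{blocks} and Lemma \ref{var} we get, for all $\xi'$ and all $\varphi'$ supported in $|z|\le\e^{-1/2}$,
\begin{align}
I\mathcal J(\xi,\xi')+(\e\nabla_y\varphi_0,\nabla\xi'\cdot\nabla_xw)&=o(1)\|\xi'\|_{H^1},\label{eqa}\\
(\mathcal W,\e\nabla_y\varphi')+\int_MQ_0(\varphi_0,\varphi')\,dy&=o(1)\|\varphi'\|.\label{eqb}
\end{align}

\emph{Step 2: $\|\xi\|_{L^2}=o(1)$.} The normal field $\eta=I^{-1}\e\int\varphi_0\nabla_xw\,dz$ satisfies $\|\eta\|_{L^2}=o(1)$. The second term of \eqref{eqa} is $I\int_M\nabla\eta\cdot\nabla\xi'$. So $\mathcal J(\xi+\eta,\xi')=o(1)\|\xi'\|_{H^1}$, and $\Pi^\perp\xi=o(1)$ in $L^2$. Moreover, by \eqref{Z},
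\[
o(1)=\e\jp{\phi,Z_j}=\e\int V_\e\phi Z_j\,d\nu+o(1)=c_2\int_M\xi\cdot\Omega_j^\perp+o(1).
\]

\emph{Step 3: $|\mathcal W|_2\ge c$.} Suppose that $|\mathcal W|_2\to0$ along a sequence $\e\to0$. Pair $\mathcal W$ with $V\nabla_xw$ in each fiber, and use the $y$-derivative of \eqref{orth}. This gives $\|\nabla\xi\|_{L^2}\to0$, and then $|\e\nabla_y\varphi_0|_2\to0$.

Let $e_1,\dots,e_d$ be the orthonormal eigenfunctions of $Q_0$ in $\cD(\HH)$ with negative eigenvalues. They are radial by \eqref{stab}. Fix close radial approximations $\tilde e_i\in C_c^\infty(\HH)$, and use in \eqref{eqb}
\[
\varphi'=\varphi_0-2\sum_i\Big(\int\nabla_z\varphi_0\cdot\nabla e_i\,dz\Big)\tilde e_i .
\]
The coefficients are multiples of $\int Ve_i\varphi_0\,dz$, so $\|\varphi'\|\le C$. By nondegeneracy and \eqref{orth},
\[
\int_MQ_0(\varphi_0,\varphi')\,dy\ge c\,|\nabla_z\varphi_0|_2^2-o(1).
\]
Hence $\|\varphi\|\to0$ and $\|\xi\|_{H^1}\to0$, contrary to the normalization.

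\emph{Step 4: the derivative.} Since $\phi$ is a critical point of the Rayleigh quotient, we may compute the derivative along any differentiable path through $\phi$. Let $\Psi_\tau$ be the flow of $\tilde\chi\,x\cdot\nabla_x$. At the parameter $\e e^\tau$ we use
\[
\phi_\tau=X_\xi v_{\e e^\tau}+\varphi\circ\Psi_{-\tau}.
\]
Near $M$, the last term is independent of $\tau$ in the scaled coordinates. Change variables by $\Psi_\tau$ in all integrals, so that no derivative in $\tau$ falls on $\varphi$. At $\tau=0$, the derivative of $\|\phi_\tau\|^2$ is $O(\e^{-2})$, and its product with $\mu$ is $O(\e)$. The derivatives of $\jp{\phi_\tau,Z_j}^2$ and of the terms omitted in \eqref{blocks} are $O(\e^{K-2})$. It remains to differentiate
\[
E_2(v)[\xi,\xi]-2E_1'(v)[\xi,\varphi]+\mathcal Q(\varphi,\varphi).
\]

These integrals involve only first derivatives of $\xi$, $v$ and $\varphi$. In $|z|\ge\e^{-1/2}$, the $\tau$-derivatives of the coefficients and of $v$ obey the same bounds as these functions. By Step 1 and the decay of $v$, that region contributes $o(1)$. In $|z|\le\e^{-1/2}$, the metric coefficients are smooth functions of $(y,\e x)$, so their $\tau$-derivatives are $O(\e^{1/2})$. The $\tau$-derivative of $v$ there is that of $v-W\in\e^\kappa\mathcal V_\beta$. Consequently that of $t^2V_\e$ is uniformly $o(1)$. The mass terms and the terms with $\e\nabla_yv$ are also $o(1)$. Thus only the explicit factor $\e$ in $\e\nabla_y\varphi$ contributes, and the derivative is
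\[
2|\e\nabla_y\varphi_0|_2^2+2(\e\nabla_y\varphi_0,\nabla\xi\cdot\nabla_xw)+o(1).
\]
Add twice \eqref{eqa} with $\xi'=\xi$. By Step 2 and \eqref{poh}, $I\mathcal J(\xi,\xi)=|\nabla\xi\cdot\nabla_xw|_2^2+o(1)$. So the derivative equals $2|\mathcal W|_2^2+o(1)\ge c$. Dividing by $\|\phi\|^2\le C\e^{-2}$ concludes the proof.
\end{proof}

\begin{lemma}\label{gap}
Let $L\ge N+3$. For small $\e_0$, the set of $\e\in[\e_0/2,\e_0]$ such that $|\mu_i(\e)|\le\e^L$ for some $i$ has measure at most $C\e_0^{L-N}$.
\end{lemma}

\begin{proof}
The forms are $C^1$ in $\e$ on a fixed space. So the $\mu_i$ are locally Lipschitz. Where $\mu_i<1$, its one-sided derivatives are derivatives of the Rayleigh quotient at suitable eigenfunctions \cite{Ka}. By Proposition \ref{mono}, $\mu_i'\ge c\,\e_0$ almost everywhere on the set $\{|\mu_i|\le2\e_0^L\}$. Hence $\{|\mu_i|\le\e_0^L\}$ is an interval of length at most $C\e_0^{L-1}$.

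We have $\tilde{\mathcal Q}\ge\mathcal Q$ and $V_\e\le Ce^{-t}$. Expand in spherical harmonics. The form $\frac12\|\phi\|^2-C\int e^{-t}\phi^2d\nu$ is positive in degrees above $C/\e_0$, and has bounded index and nullity on each harmonic. So $\mu_i\ge1/2$ for $i>C\e_0^{1-N}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Fix $L\ge N+3$. Let $\vartheta=\min(1,\delta)$, and choose $K$ with $K\vartheta/2>L+N$. Let $\e$ be small and such that $|\mu_i(\e)|>\e^L$ for all $i$. Then
\[
\mathcal L\phi=(A_\e-V_\e)\phi+\sum_j\jp{\phi,Z_j}A_\e Z_j
\]
is invertible on invariant functions. If $|\mathcal L\phi|\le e^{-t/2}$, then $\|\phi\|\le C\e^{-L-n/2}$ by Hardy's inequality. Note that $A_\e Z_j=\e\Omega_jf\in\mathcal Y$. Estimates on unit balls of the scaled metric give $|\phi|\le C(1+t)\e^{-L-N}$. The maximum principle for $A_\e$ then gives $|\phi|\le C\e^{-L-N}$.

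We solve
\[
\mathcal L\phi=-g+\mathcal N(\phi),\qquad\mathcal N(\phi)=e^{-t}(v+\phi)_+^q-K_\e v_+^q-V_\e\phi,
\]
in the ball $\|\phi\|_\infty\le\e^{K/2}$. We have $|\mathcal N(0)-g|\le C\e^Ke^{-t/2}$ and, in this ball,
\[
|\mathcal N(\phi)-\mathcal N(\phi')|\le C\e^{K\vartheta/2}e^{-t/2}\|\phi-\phi'\|_\infty .
\]
So the contraction principle gives a solution. With $b_i=\jp{\phi,Z_i}$, the function $\tilde v=v+\phi$ satisfies
\[
A_\e\tilde v-e^{-t}\tilde v_+^q=-\sum_ib_iA_\e Z_i .
\]
Multiply by $\e\Omega_j\tilde v$ and integrate. The left side gives zero, by rotation invariance. On the right, move $\e\Omega_j$ off $\phi$ and use \eqref{Z}. We get $\sum_ib_i(c_2\delta_{ij}+o(1))=0$. So all $b_i$ vanish, and by the maximum principle $\tilde v$ is a positive solution of \eqref{cyl}.

Define $u_\alpha$ from $\tilde v$ by \eqref{change}. Near the origin $u_\alpha=O(r^{-m})$, with $m<N-2$, and $\Delta u_\alpha$ is bounded. So the singularity is removable, and $u_\alpha$ is a classical solution of \eqref{henon}. For $\e t\le1$ we have $\e^{2/\delta}u_\alpha\le C\jp z^{-n}$, since $v\in\mathcal V_0$. In $r\le1/e$ the Laplacian of $u_\alpha$ is exponentially small, so $\e^{2/\delta}u_\alpha\le C\e^n$ there. This proves \eqref{conc2}. Moreover $\tilde v\to w$ uniformly for bounded $z$, and $\e\alpha\to1$. This gives \eqref{conc1}, and the convergence of measures follows by dominated convergence.

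By Lemma \ref{gap}, the excluded values in $(\alpha,\infty)$ have measure $O(\alpha^{N+2-L})$. The constant in \eqref{conc2} can be taken independent of $L$ once $\alpha$ is large, because $f-\chi f_0\in\e^\kappa\mathcal Y$. Finally, use the solutions built with a given integer $L$ on $[\alpha_L,\alpha_{L+1})$, where $\alpha_L\to\infty$ fast enough. This defines $\mathcal A$.
\end{proof}

\section{Necessary conditions and proof of Theorem \ref{thC}}\label{s6}

\begin{proof}[Proof of Theorem \ref{thC}]
A profile has finite energy. Testing \eqref{limit} with $w$ and with $z\cdot\nabla w$ gives
\[
\frac{n-1}2\int e^{-t}w^p=\frac{n-1}2\int|\nabla w|^2=\frac1p\int(n+1-t)e^{-t}w^p .
\]
Hence $p<p_n$.

Let $v$ correspond to $u_\alpha$ by \eqref{change}. By \eqref{conc1} and elliptic estimates, $v\to w$ in $C^1_{loc}$ in scaled Fermi coordinates, uniformly in the base point. By \eqref{conc2}, $v\le C\jp x^{-n}$. So dominated convergence gives
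\[
\|v\|^2=\int e^{-t}v^p\,d\nu\to\mathcal H^k(M)\int e^{-t}w^p=\mathcal H^k(M)\int|\nabla w|^2 .
\]
Thus no energy is lost as $|z|\to\infty$. As $v$ solves \eqref{cyl}, the right side of \eqref{stress}, with $e^{-t}$ in place of $K_\e$, vanishes for every vector field $X$ on $S$. We pass to the limit using \eqref{poh}. With $e_1,\dots,e_n$ an orthonormal normal frame,
\[
0=I\int_M\Big(\Div X-\sum_i\nabla X(e_i,e_i)\Big)=I\int_M\Div_MX .
\]
Therefore $M$ is minimal.
\end{proof}

\end{document}
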